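# A short proof of homogenization for convolution-type operators in randomly evolving periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piatnitski and Zhizhina proved a homogenization theorem for non-symmetric convolution-type equations whose coefficients are periodic in space and stationary ergodic in time. The solution converges almost surely in a random moving frame and, under a mixing condition, in law in a deterministic frame. We give a short proof of both statements under the same hypotheses. The main step is a deterministic estimate, obtained from the maximum principle, which compares the evolution of a plane wave with a Gaussian. A bound on the total mass then turns uniform convergence into $L^2$ convergence. The proof needs no adjoint problem, energy estimate, spectral theory or compactness argument for solutions.

## 1. Introduction

### Setting

Let $a\ge0$ satisfy $\int_{\mathbb R^d}a=1$ and $\int_{\mathbb R^d}|z|^2a(z)\,dz<\infty$. Let $(\tau_t)_{t\in\mathbb R}$ be a measurable, ergodic, measure-preserving flow on a probability space. Let $\mu_\omega(x,y;t)$ be jointly measurable and $\mathbb Z^d$-periodic in $x$ and in $y$, with

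$$0<\lambda\le\mu\le\Lambda,\qquad \mu_\omega(x,y;t+s)=\mu_{\tau_s\omega}(x,y;t).$$

No symmetry or continuity is assumed. Let $u^\varepsilon$ solve

$$\partial_tu^\varepsilon(x,t)=\frac1{\varepsilon^{d+2}}\int_{\mathbb R^d}a\Big(\frac{x-y}\varepsilon\Big)\mu\Big(\frac x\varepsilon,\frac y\varepsilon;\frac t{\varepsilon^2}\Big)\big(u^\varepsilon(y,t)-u^\varepsilon(x,t)\big)\,dy,\qquad u^\varepsilon(\cdot,0)=u_0 .$$

For an interval $I$, let $\mathcal F_I$ be the completed $\sigma$-field generated by $\mu(\cdot,\cdot;s)$, $s\in I$. The strong mixing coefficient is

$$\alpha(t)=\sup\big\{|\mathbb P(A\cap A')-\mathbb P(A)\mathbb P(A')|:\ A\in\mathcal F_{(-\infty,0]},\ A'\in\mathcal F_{[t,\infty)}\big\}.$$

**Theorem** (Piatnitski–Zhizhina [1, Theorem 2.1]). *There are a deterministic symmetric positive definite matrix $\Theta$ and a bounded stationary ergodic process $\beta(t)\in\mathbb R^d$ with the following properties. Put*

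$$b=\mathbb E\beta(0),\qquad \beta^\circ=\beta-b,\qquad G^\varepsilon(t)=\varepsilon\int_0^{t/\varepsilon^2}\beta^\circ(s)\,ds,$$

*and let $u^0$ solve $\partial_tu^0=\Theta\cdot\nabla\nabla u^0$ with $u^0(\cdot,0)=u_0$.*

**I.** *Almost surely, for all $T>0$ and $u_0\in L^2(\mathbb R^d)$, as $\varepsilon\to0$ we have $\sup_{t\le T}|G^\varepsilon(t)|=o(\varepsilon^{-1})$ and*

$$\sup_{0\le t\le T}\Big\|u^\varepsilon\Big(\cdot+\frac{bt}\varepsilon+G^\varepsilon(t),t\Big)-u^0(\cdot,t)\Big\|_{L^2(\mathbb R^d)}\to0 .$$

**II.** *If in addition $\int_0^\infty\alpha(t)^{1/2}dt<\infty$, then $u^\varepsilon(x+bt/\varepsilon,t)$ converges in law in $C([0,T];L^2(\mathbb R^d))$ to $u^0(x-\sigma W_t,t)$. Here $W$ is a standard Wiener process in $\mathbb R^d$ and*

$$\sigma\sigma^*=\int_{\mathbb R}\Gamma(t)\,dt,\qquad \Gamma(t)=\mathbb E\big[\beta^\circ(0)\otimes\beta^\circ(t)\big].$$

In [1], Part II is stated in the weaker topology of $L^2(0,T;L^2(\mathbb R^d))$, and the covariance is written as $2\int_0^\infty\Gamma$. Since $\Gamma(-t)=\Gamma(t)^*$, this defines the same quadratic form as the symmetric matrix above.

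### Previous work

The time-independent periodic problem was solved in [2, 3]. The analogue of the theorem for convection–diffusion equations is due to Kleptsyna and Piatnitski [4]. To our knowledge, the only existing proof of the theorem is that of [1], which follows the scheme of [4]. The later papers [5, 6], on other scalings and on fluctuations, use the same method of two-scale expansion. The spectral approach of [7] concerns time-independent coefficients.

### What is new

The contribution of this paper is the proof. It replaces the steps of [1] as follows.

| In [1] | Here |
|---|---|
| A stationary adjoint solution with two-sided bounds, exponential decay via the Krein–Rutman theorem, and a solvability theory for cell problems (Lemmas 3.1–3.8, Proposition 3.2, two appendices) | Doeblin's contraction (Lemma 1) |
| An energy estimate weighted by the adjoint solution (Proposition 4.1) | A mass bound from one application of Duhamel's formula (Lemma 2) |
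| A two-scale expansion, with the remainder estimated by reference to earlier work | An exact identity for an exponential (Proposition 3) |
| Positivity of $\Theta$, by reference to [3] | Jensen's inequality (Lemma 4) |
| An intermediate equation, homogenized by compactness and Aronson's estimates | Fourier inversion and dominated convergence |

The proof also gives a little more. Lemmas 1 and 2 and Proposition 3 hold for arbitrary measurable dependence on time. Part I holds in $L^p$ for $u_0\in L^p$, $1<p<\infty$, and in the uniform norm for $u_0\in C_0(\mathbb R^d)$.

Several ingredients are classical. Lemma 1 is Doeblin's argument; the positivity of a convolution power used there also appears in [3, Lemma 4.2]. Proposition 3 is an analytic version of the proof of the Lindeberg central limit theorem by characteristic functions. It is close in spirit to the martingale method for inhomogeneous Markov chains [8, 9]. Part II uses Gordin's martingale decomposition [10] and, as in [1], the fact that $\beta$ depends only weakly on the distant future.

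Apart from textbook analysis and Birkhoff's theorem, we use two standard facts, both only in Part II.

**(A) Covariance inequality** [11, Theorem 17.2.1]. If $X$ and $Y$ are bounded real random variables, measurable with respect to $\mathcal F_{[t,\infty)}$ and $\mathcal F_{(-\infty,0]}$ respectively, then $|\operatorname{Cov}(X,Y)|\le4\alpha(t)\|X\|_\infty\|Y\|_\infty$.

**(B) Martingale invariance principle** ([12, Theorem 18.3]; for vectors, [13, Theorem VIII.3.33] and the ergodic theorem). Let $(M_n)_{n\ge0}$ be a martingale in $\mathbb R^d$ with $M_0=0$ and stationary, ergodic, square-integrable increments. Interpolate it linearly. Then $\varepsilon M_{t/\varepsilon^2}$ converges in law in $C([0,T];\mathbb R^d)$ to $\sigma W_t$, where $\sigma\sigma^*=\mathbb E[M_1\otimes M_1]$.

Throughout, the positive constants $C,\gamma,\delta$ depend only on $d,a,\lambda,\Lambda$. In Sections 2 and 3, $\omega$ is fixed.

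## 2. Two properties of the evolution

Put $k_t(x,z)=a(z)\mu(x,x-z;t)$ and $D_zf(x)=f(x-z)-f(x)$. The operator at scale $\varepsilon=1$ is

$$L_tf=\int k_t(\cdot,z)\,D_zf\,dz=K_tf-\kappa_tf,$$

where

$$K_tf(x)=\int k_t(x,z)f(x-z)\,dz,\qquad \kappa_t(x)=\int k_t(x,z)\,dz\in[\lambda,\Lambda].$$

We identify periodic functions with functions on $\mathbb T^d$, and write $\tilde a=\sum_{j\in\mathbb Z^d}a(\cdot+j)$.

The operator $L_t$ has norm at most $2\Lambda$ on bounded Borel functions, on $L^p(\mathbb R^d)$ and on $L^1(\mathbb T^d)$. On each of these spaces, the solution operator of $\partial_tw=L_tw$ is therefore given by the Picard series

$$U(t,s)f=f+\sum_{n\ge1}\int_{s<r_1<\dots<r_n<t}L_{r_n}\cdots L_{r_1}f\,dr,\qquad s\le t. \tag{1}$$

All differential equations in time are understood in integrated form. We have $U(t,r)U(r,s)=U(t,s)$ and Duhamel's formula

$$w_t=U(t,s)w_s+\int_s^tU(t,r)\,(\partial_r-L_r)w_r\,dr. \tag{2}$$

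The operator $e^{\Lambda(t-s)}U(t,s)$ is given by (1) with $L_r+\Lambda$ in place of $L_r$. For $f\ge0$ we have $(L_r+\Lambda)f\ge\lambda\,a*f\ge0$. Keeping only the $n$-th term of the series gives

$$U(t,s)f\ \ge\ e^{-\Lambda(t-s)}\frac{\lambda^n(t-s)^n}{n!}\,a^{*n}*f\qquad(f\ge0,\ n\ge1). \tag{3}$$

Thus $U(t,s)$ preserves positivity. It also fixes constants, so it is a contraction in the uniform norm $\|\cdot\|_\infty$. This is the maximum principle.

**Lemma 1 (loss of memory).** *For bounded periodic $f$, the function $U(t,s)f$ converges as $t\to\infty$ to a constant $\pi_sf$, and*

$$\|U(t,s)f-\pi_sf\|_\infty\le Ce^{-\gamma(t-s)}\|f\|_\infty. \tag{4}$$

*The functional $\pi_s$ is linear, $|\pi_sf|\le\|f\|_\infty$, and $\pi_sf\ge\delta\int_{\mathbb T^d}f$ for $f\ge0$.*

*Proof.* Let $h=\min(\tilde a,1)$ and $c=\int_{\mathbb T^d}h>0$. Since $h/c$ is a bounded probability density, its Fourier coefficients $c_j$ are square summable, and $|c_j|<1$ for $j\ne0$. By dominated convergence, $\sum_{j\ne0}|c_j|^n\le\frac12$ for some $n\ge2$. Hence $\tilde a^{*n}\ge h^{*n}\ge c^n/2$ on $\mathbb T^d$. By (3), there is $\delta\in(0,1)$ such that

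$$U(s+1,s)f\ge\delta\int_{\mathbb T^d}f\qquad\text{for all $s$ and all periodic } f\ge0. \tag{5}$$

For real $f$, apply (5) to $f-\inf f$ and to $\sup f-f$. This gives $\operatorname{osc}U(s+1,s)f\le(1-\delta)\operatorname{osc}f$, where $\operatorname{osc}=\sup-\inf$.

By the maximum principle, the intervals $[\inf U(t,s)f,\ \sup U(t,s)f]$ are nested as $t$ increases. Their lengths are at most $(1-\delta)^{\lfloor t-s\rfloor}\operatorname{osc}f$. Their common point $\pi_sf$ therefore satisfies (4), and the lower bound follows from (5). ∎

**Lemma 2 (mass bound).** *For all $t\ge0$ and $1\le p\le\infty$, the norm of $U(t,0)$ on $L^p(\mathbb R^d)$ is at most $C$.*

*Proof.* We first work on the torus, and write $\|\cdot\|_1$ for the norm of $L^1(\mathbb T^d)$. Fix $t$, and let $m<\infty$ be the supremum over $s\in[0,t]$ of the norm of $U(t,s)$ on this space.

Choose $N$ such that $\|(\tilde a-N)_+\|_1\le\lambda/(2\Lambda)$. For periodic $w\ge0$,

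$$0\le K_rw\le\Lambda N\|w\|_1+\Lambda\,(\tilde a-N)_+*w .$$

The first term on the right is a constant, which $U(t,r)$ fixes. Hence

$$\|U(t,r)K_rw\|_1\le(\Lambda N+\lambda m/2)\,\|w\|_1\qquad(0\le r\le t). \tag{6}$$

Given periodic $f\ge0$ and $s\in[0,t]$, put $w_r=f\exp(-\int_s^r\kappa_{r'}\,dr')$. Then $0\le w_r\le e^{-\lambda(r-s)}f$ and $(\partial_r-L_r)w_r=-K_rw_r$. So (2) reads

$$U(t,s)f=w_t+\int_s^tU(t,r)K_rw_r\,dr .$$

By (6), $m\le1+\Lambda N/\lambda+m/2$. Thus $m\le2+2\Lambda N/\lambda$.

Periodization commutes with $L_r$, hence with $U$, and it turns integrals over $\mathbb R^d$ into integrals over $\mathbb T^d$. Since $U$ preserves positivity, the same bound holds on $L^1(\mathbb R^d)$. Interpolation with the maximum principle gives all $p$. ∎

## 3. Plane waves

Let $e_\theta(x)=e^{i\theta\cdot x}$. One may think of $U(t,0)e_\theta$ as the characteristic function of a jump process. We compare it with that of the Gaussian law with the same mean $\Phi$ and covariance $2\Psi$. This interpretation only motivates the following definitions:

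$$v_t=\int z\,k_t(\cdot,z)\,dz,\qquad \Phi_t=x-\int_0^tU(t,s)v_s\,ds,$$

$$q_t=\frac12\int k_t(\cdot,z)\,D_z\Phi_t\otimes D_z\Phi_t\,dz,\qquad \Psi_t=\int_0^tU(t,s)q_s\,ds .$$

Since $L_tx=-v_t$, we have

$$(\partial_t-L_t)\Phi_t=0,\qquad(\partial_t-L_t)\Psi_t=q_t,\qquad\Phi_0=x,\qquad\Psi_0=0. \tag{7}$$

Replacing $U(t,s)$ by its limit $\pi_s$, define

$$\beta(s)=\pi_sv_s,\qquad B(t)=\int_0^t\beta(s)\,ds,\qquad Q(t)=\int_0^t\pi_sq_s\,ds .$$

The function $v_s$ is periodic and bounded by $C$. Integrating (4) in $s$ gives

$$\|\Phi_t-x+B(t)\|_\infty\le C,\qquad\text{and hence}\qquad|D_z\Phi_t|\le C(1+|z|). \tag{8}$$

Since $a$ has a second moment, the periodic function $q_s$ is also bounded by $C$. In the same way,

$$\|\Psi_t-Q(t)\|_\infty\le C,\qquad\text{and hence}\qquad|D_z\Psi_t|\le C. \tag{9}$$

The matrices $q_t$, $\Psi_t$ and $Q(t)$ are symmetric and nonnegative. The bounded functions $\Phi_t-x+B(t)$ and $\Psi_t-Q(t)$ take the place of the two correctors of [1].

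Finally, put

$$\rho(r)=\int a(z)(1+|z|)^2\min\{1,\,r(1+|z|)\}\,dz .$$

By dominated convergence, $\rho(r)\to0$ as $r\to0$.

**Proposition 3.** *For $|\theta|\le1$ and $t\ge0$,*

$$\big\|U(t,0)e_\theta-e^{\,i\theta\cdot(x-B(t))-\theta\cdot Q(t)\theta}\big\|_\infty\le C|\theta|+Ct|\theta|^2\rho(|\theta|).$$

*Proof.* Let $\varphi_t=i\theta\cdot\Phi_t-\theta\cdot\Psi_t\theta$. Then $e^{\varphi_0}=e_\theta$ and $|e^{\varphi_t}|\le1$. Write $D_z\varphi_t=iy+\eta$, where $y=\theta\cdot D_z\Phi_t$ and $\eta=-\theta\cdot(D_z\Psi_t)\theta$. By (8) and (9),

$$|y|\le C|\theta|(1+|z|),\qquad|\eta|\le C|\theta|^2 .$$

By (7), $\partial_t\varphi_t=L_t\varphi_t-\theta\cdot q_t\theta=\int k_t\,(iy+\eta-y^2/2)\,dz$. Also $L_te^{\varphi_t}=e^{\varphi_t}\int k_t\,(e^{iy+\eta}-1)\,dz$. We obtain the exact identity

$$(\partial_t-L_t)e^{\varphi_t}=-e^{\varphi_t}\int k_t\,\Big[e^{iy+\eta}-1-iy-\eta+\frac{y^2}2\Big]\,dz .$$

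The bracket equals

$$\Big(e^{iy}-1-iy+\frac{y^2}2\Big)+(e^{iy}-1)\eta+e^{iy}(e^\eta-1-\eta).$$

Its modulus is therefore at most

$$\min\{y^2,|y|^3\}+|\eta|\min\{2,|y|\}+C\eta^2\ \le\ C|\theta|^2(1+|z|)^2\min\{1,|\theta|(1+|z|)\}.$$

Hence $\|(\partial_t-L_t)e^{\varphi_t}\|_\infty\le C|\theta|^2\rho(|\theta|)$. By (2) and the maximum principle,

$$\|U(t,0)e_\theta-e^{\varphi_t}\|_\infty\le Ct|\theta|^2\rho(|\theta|).$$

By (8) and (9), $\varphi_t$ differs from $i\theta\cdot(x-B(t))-\theta\cdot Q(t)\theta$ by at most $C|\theta|$. Both lie in the closed left half-plane, where the exponential is $1$-Lipschitz. This proves the claim. ∎

## 4. Proof of Part I

By (1), $U_{\tau_r\omega}(t,s)=U_\omega(t+r,s+r)$, and all the objects above are jointly measurable. In particular, $\beta(t)=\beta(0)\circ\tau_t$ is a bounded stationary ergodic process.

**Lemma 4.** *Almost surely, $B(t)/t\to b$ and $Q(t)/t\to\Theta$ as $t\to\infty$, where $\Theta$ is a deterministic symmetric positive definite matrix.*

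*Proof.* The first limit is Birkhoff's theorem. For the second, start from

$$D_z\Phi_t=-z-\int_0^tD_zU(t,s)v_s\,ds .$$

Since $D_z$ annihilates constants, (4) bounds the integrand by $Ce^{-\gamma(t-s)}$. Replacing the lower limit $0$ by $-\infty$ therefore changes this expression by at most $Ce^{-\gamma t}$.

Let $\bar q_t$ be obtained from $q_t$ by this replacement. Then $\|\bar q_t-q_t\|_\infty\le Ce^{-\gamma t}$ for $t\ge0$, so $Q(t)=\int_0^t\pi_s\bar q_s\,ds+O(1)$. The process $\pi_s\bar q_s=(\pi_0\bar q_0)\circ\tau_s$ is bounded and stationary. Birkhoff's theorem gives

$$Q(t)/t\to\Theta:=\mathbb E[\pi_0\bar q_0].$$

Since $\Phi_t-x$ is periodic, $\int_{\mathbb T^d}D_z\Phi_t\,dx=-z$. By Lemma 1 and Jensen's inequality,

$$\theta\cdot(\pi_tq_t)\theta\ \ge\ \frac{\delta\lambda}2\int a(z)\int_{\mathbb T^d}(\theta\cdot D_z\Phi_t)^2\,dx\,dz\ \ge\ \frac{\delta\lambda}2\int a(z)(\theta\cdot z)^2\,dz .$$

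The last integral is positive for $\theta\ne0$, because $a$ is a density. Averaging in $t$ shows that $\Theta$ is positive definite. ∎

Fix $\omega$ for which both limits hold, and fix $T>0$. If $F$ is locally bounded and $F(s)=o(s)$ as $s\to\infty$, then $\sup_{t\le T}\varepsilon^2|F(t/\varepsilon^2)|\to0$. Hence

$$\sup_{t\le T}\varepsilon|G^\varepsilon(t)|\to0,\qquad\Delta_\varepsilon:=\sup_{t\le T}|\varepsilon^2Q(t/\varepsilon^2)-t\Theta|\to0 .$$

By scaling,

$$u^\varepsilon(x,t)=\big[U(t/\varepsilon^2,0)\,u_0(\varepsilon\,\cdot)\big](x/\varepsilon),\qquad \frac{bt}\varepsilon+G^\varepsilon(t)=\varepsilon B(t/\varepsilon^2).$$

Consider the linear error operators

$$\mathcal E^\varepsilon_tu_0=u^\varepsilon\big(\cdot+\varepsilon B(t/\varepsilon^2),t\big)-u^0(\cdot,t).$$

By Lemma 2 and the contractivity of the heat semigroup, their norms on every $L^p(\mathbb R^d)$ are at most $C$. We prove convergence in three steps.

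*Plane waves.* For $u_0=e_\xi$ we have $u^0=e^{-t\xi\cdot\Theta\xi}e_\xi$. Once $\varepsilon|\xi|\le1$, Proposition 3 with $\theta=\varepsilon\xi$ at time $t/\varepsilon^2$ gives

$$\sup_{t\le T}\|\mathcal E_t^\varepsilon e_\xi\|_\infty\le C\varepsilon|\xi|+CT|\xi|^2\rho(\varepsilon|\xi|)+|\xi|^2\Delta_\varepsilon\ \longrightarrow\ 0 .$$

For all $\varepsilon$ and $\xi$, the left side is at most $2$.

*Schwartz data.* Write $u_0=\int g(\xi)e_\xi\,d\xi$ with $g\in L^1$. Then $\mathcal E_t^\varepsilon u_0=\int g(\xi)\,\mathcal E_t^\varepsilon e_\xi\,d\xi$ by Fubini's theorem. By dominated convergence, $\sup_{t\le T}\|\mathcal E_t^\varepsilon u_0\|_\infty\to0$. Therefore, uniformly in $t\le T$,

$$\|\mathcal E_t^\varepsilon u_0\|_{L^2}^2\le\|\mathcal E_t^\varepsilon u_0\|_{L^1}\|\mathcal E_t^\varepsilon u_0\|_\infty\le C\|u_0\|_{L^1}\|\mathcal E_t^\varepsilon u_0\|_\infty\ \longrightarrow\ 0 .$$

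*General data.* Schwartz functions are dense in $L^2$, and the operators $\mathcal E_t^\varepsilon$ are uniformly bounded there. This proves Part I. ∎

The same argument applies in $L^p$ for $1<p<\infty$, using $\|f\|_{L^p}^p\le\|f\|_{L^1}\|f\|_\infty^{p-1}$. It also applies in $C_0(\mathbb R^d)$.

## 5. Proof of Part II

**Lemma 5.** *If $\int_0^\infty\alpha^{1/2}<\infty$, then $\Gamma$ is integrable, and $G^\varepsilon$ converges in law in $C([0,T];\mathbb R^d)$ to $\sigma W$ with $\sigma\sigma^*=\int_{\mathbb R}\Gamma$.*

*Proof.* Write $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal F_{(-\infty,n]}]$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb P)$.

*Step 1: two estimates.* For $s\le t$, the variable $\int_{\mathbb T^d}U(t,s)v_s\,dx$ is $\mathcal F_{[s,t]}$-measurable, because (1) involves $\mu$ only at times in $[s,t]$. By (4), it lies within $Ce^{-\gamma(t-s)}$ of $\beta(s)$. Taking $t=0$ gives

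$$\|\beta^\circ(s)-\mathbb E_0\beta^\circ(s)\|\le Ce^{-\gamma|s|}\qquad(s\le0). \tag{10}$$

Letting $t\to\infty$ shows that $\beta(s)$ is $\mathcal F_{[s,\infty)}$-measurable. If $s\ge0$ and $X$ is a component of $\beta^\circ(s)$, then (A) gives $\|\mathbb E_0X\|^2=\operatorname{Cov}(X,\mathbb E_0X)\le C\alpha(s)$. Thus

$$\|\mathbb E_0\beta^\circ(s)\|\le C\alpha(s)^{1/2}\qquad(s\ge0). \tag{11}$$

*Step 2: a martingale.* For integers $n\ge0$, set

$$S_n=\int_0^n\beta^\circ(s)\,ds,\qquad R_n=\int_{\mathbb R}\big(\mathbb E_n\beta^\circ(s)-\mathbf 1_{\{s<n\}}\beta^\circ(s)\big)\,ds=R_0\circ\tau_n .$$

The second integral converges absolutely in $L^2(\mathbb P)$ by (10) and (11). Then

$$M_n:=S_n+R_n-R_0=\int_{\mathbb R}(\mathbb E_n-\mathbb E_0)\beta^\circ(s)\,ds$$

is a square-integrable martingale with increments $M_{n+1}-M_n=M_1\circ\tau_n$.

These increments are ergodic. Indeed, for $A,A'\in\mathcal F_{[-r,r]}$ and $n>2r$,

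$$|\mathbb P(A\cap\tau_n^{-1}A')-\mathbb P(A)\mathbb P(A')|\le\alpha(n-2r),$$

which tends to $0$ as $n\to\infty$. By approximation, $\tau_1$ is mixing on $\mathcal F_{\mathbb R}$. So (B) applies to $M$.

The $R_n$ are identically distributed and square integrable, so $R_n/\sqrt n\to0$ almost surely by the Borel–Cantelli lemma. Since $\beta$ is bounded,

$$\sup_{t\le T}|G^\varepsilon(t)-\varepsilon M_{t/\varepsilon^2}|\le C\varepsilon+2\varepsilon\max_{n\le T/\varepsilon^2+1}|R_n|\to0\quad\text{almost surely.}$$

Hence $G^\varepsilon$ converges in law to $\sigma W$, with $\sigma\sigma^*=\mathbb E[M_1\otimes M_1]$.

*Step 3: the covariance.* For $s\ge0$, stationarity gives

$$\Gamma(2s)=\mathbb E\big[(\beta^\circ(-s)-\mathbb E_0\beta^\circ(-s))\otimes\beta^\circ(s)\big]+\mathbb E\big[\beta^\circ(-s)\otimes\mathbb E_0\beta^\circ(s)\big].$$

So $\Gamma$ is integrable by (10) and (11). Since $\mathbb E[M_n\otimes M_n]=n\sigma\sigma^*$ and $\|S_n-M_n\|\le2\|R_0\|$,

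$$\sigma\sigma^*=\lim_{n\to\infty}\frac1n\mathbb E[S_n\otimes S_n]=\lim_{n\to\infty}\int_{-n}^n\Big(1-\frac{|t|}n\Big)\Gamma(t)\,dt=\int_{\mathbb R}\Gamma(t)\,dt .$$

This proves the lemma. ∎

Define $H:C([0,T];\mathbb R^d)\to C([0,T];L^2(\mathbb R^d))$ by $H(g)(t)=u^0(\cdot-g(t),t)$. This map is continuous, because

$$\sup_{t\ge0}\|u^0(\cdot-y,t)-u^0(\cdot,t)\|_{L^2}\le\|u_0(\cdot-y)-u_0\|_{L^2}\to0\qquad\text{as }y\to0 .$$

By Lemma 5, $H(G^\varepsilon)$ converges in law to $H(\sigma W)$. By Part I and the translation invariance of the $L^2$ norm,

$$\sup_{t\le T}\big\|u^\varepsilon(\cdot+bt/\varepsilon,t)-H(G^\varepsilon)(t)\big\|_{L^2}\to0\quad\text{almost surely.}$$

Hence $u^\varepsilon(x+bt/\varepsilon,t)$ converges in law to $H(\sigma W)=u^0(x-\sigma W_t,t)$. This proves Part II. ∎

**Remark.** The effective coefficients agree with those of [1]. If $p^N$ is the solution of the adjoint problem with $p^N(\cdot,N)=1$ used there, then $\int_{\mathbb T^d}U(N,s)f=\int_{\mathbb T^d}f\,p^N(\cdot,s)$. So $\pi_s$ is integration against $p_\infty(\cdot,s)=\lim_Np^N(\cdot,s)$, and our $\beta$ is the drift process of [1]. The symmetric matrix $\Theta$ is then determined by the limit in Part I.

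## References

1. A. Piatnitski and E. Zhizhina, *Homogenization of non-autonomous evolution problems for convolution type operators in random media*, arXiv:2307.13391 (2023).
2. A. Piatnitski and E. Zhizhina, *Periodic homogenization of nonlocal operators with a convolution-type kernel*, SIAM J. Math. Anal. 49 (2017); arXiv:1604.05038.
3. A. Piatnitski and E. Zhizhina, *Homogenization of biased convolution type operators*, Asymptot. Anal. 115 (2019); arXiv:1812.00027.
4. M. L. Kleptsyna and A. L. Piatnitski, *Homogenization of a random non-stationary convection-diffusion problem*, Russian Math. Surveys 57 (2002), 729–751.
5. A. Piatnitski and E. Zhizhina, *Homogenization of parabolic problems for non-local convolution type operators under non-diffusive scaling of coefficients*, arXiv:2506.00872 (2025).
6. M. Kleptsyna, A. Piatnitski and A. Popier, *Homogenization of nonlocal equations in randomly evolving media. Diffusion approximation*, arXiv:2602.09584 (2026).
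7. A. Piatnitski, V. Sloushch, T. Suslina and E. Zhizhina, *Homogenization of non-symmetric convolution type operators*, arXiv:2506.07176 (2025).
8. Y. Kifer, *Limit theorems for random transformations and processes in random environments*, Trans. Amer. Math. Soc. 350 (1998), 1481–1518.
9. S. Sethuraman and S. R. S. Varadhan, *A martingale proof of Dobrushin's theorem for non-homogeneous Markov chains*, Electron. J. Probab. 10 (2005); arXiv:math/0404231.
10. M. I. Gordin, *The central limit theorem for stationary processes*, Dokl. Akad. Nauk SSSR 188 (1969), 739–741.
11. I. A. Ibragimov and Yu. V. Linnik, *Independent and Stationary Sequences of Random Variables*, Wolters-Noordhoff, 1971.
12. P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.
13. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
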